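\documentclass[aps,prb,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sE}{\mathsf{E}}

\begin{document}

\title{Flat band states: the exact weak disorder limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the full distribution of the flat band eigenmodes of the diamond ladder in the limit of weak diagonal disorder $W$. Earlier analytic results for this lattice concern the localization length, $\xi\sim W^{-4/3}$. We prove that throughout the broadened flat band the modes converge to a random array of isolated peaks, and that the participation number converges with all its moments. At the band centre the limit is solved exactly: the peaks are given by the jumps of a closed Cauchy path $U$, weighted by $(\int U^2)^{-2/3}$. The second moment scales as $W^{-8/3}$, the dispersive fraction as $W^{2/3}$ with a closed form amplitude, and the multifractal spectrum is $\tau(q)=\min(0,3q/2-1)$.
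\end{abstract}

\maketitle

\section{Introduction}

In a weakly disordered chain one number, the localization length $\xi$, sets both the decay of an eigenmode and the number of sites it occupies. A flat band breaks this link. When disorder couples its compact states to a dispersive band, the few that are resonant take nearly all of the intensity, however far the mode extends.

The diamond ladder is the basic example. Leykam, Flach, Bahat-Treidel and Desyatnikov~\cite{leykam2013} found numerically that $\xi\sim W^{-1.3}$ at the flat band centre. They also saw the participation number stay at $P\approx7$ while the second moment $m_2$ diverged, and concluded that the modes are critical. The localization length has since been explained. Its exponent is $4/3$~\cite{leykam2017}, and Luck~\cite{luck} derived its scaling functions at energies $E\sim W^{5/3}$ and $E\sim W$.

Much less is known about the modes. For the cross-stitch lattice, a count of Fano resonances gives the estimate $P\sim W\xi$, which agrees with the saturation seen numerically there~\cite{flach2014}. Applied unchanged at the centre of the diamond ladder, it would make $P$ diverge. Critical flat band states in two dimensions have been studied by simulation and by random matrix arguments~\cite{chalker,shukla}. To our knowledge it has not been shown that $P$ has a limit in the diamond ladder, and neither the distribution of the modes nor their multifractal spectrum has been derived.

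In this paper we obtain these results, with proofs. Our main finding is that the sparse modes have a scaling limit everywhere inside the flat band, and that near the centre this limit is exactly solvable. If distance is measured by the accumulated dispersive amplitude, the whole infinite mode fits into a finite interval, where it becomes a closed Cauchy path with an explicit weight. Averages over modes are then averages over this path. We also find that the low moments of the intensity come from the almost empty ``b'' sublattice, and are singular at $q=2/3$.

Several tools are borrowed. We use the Fano variables of Ref.~\onlinecite{flach2014} and the length scales of Ref.~\onlinecite{luck}. Building a mode from a forward and a backward solution is familiar for ordinary chains~\cite{ducatez,dumaz}, where the limiting profiles are continuous~\cite{rifkind,dumaz}. Modes dominated by a few resonances have been constructed on the complete graph~\cite{asw}. Our change of coordinate adapts the Lamperti transformation and its entrance law~\cite{lamperti,bertoin}.

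Sec.~\ref{sec-model} defines the model and states the results. Sec.~\ref{sec-limit} proves convergence, and Sec.~\ref{sec-centre} solves the limit near the band centre. Sec.~\ref{sec-dyn} treats the spreading of a compact excitation, and Sec.~\ref{sec-final} concludes.

\section{Model \& linear modes}
\label{sec-model}

The modes of the infinite ladder obey
\begin{align}
(E-\epsilon_{a,n})a_n&=(E-\epsilon_{c,n})c_n=b_n+b_{n+1},\nonumber\\
(E-\epsilon_{b,n})b_n&=a_n+c_n+a_{n-1}+c_{n-1}.\label{model}
\end{align}
The potentials are independent, and $\epsilon/W$ has an even, compactly supported density $g$ of bounded variation and variance $\sigma^2$. The box distribution of Ref.~\onlinecite{leykam2013} is $g=1$ on $[-\frac12,\frac12]$. We write $E=W\lambda$ and
\[
\epsilon_{a,n}=W(e_n+v_n),\quad\epsilon_{c,n}=W(e_n-v_n),\quad\epsilon_{b,n}=W\omega_n .
\]
The pair $(e_n,v_n)$ has density $h(e,v)=2g(e+v)g(e-v)$, and bounded variation gives
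\be
\int|h(e,v)-h(e',v)|\,dv\le C|e-e'|.\label{lip}
\ee
Here and below $C$ and $c$ denote positive constants independent of $W$. The broadened flat band is the set where $\varrho(\lambda)=\int h(\lambda,v)dv$ is positive.

Define the length
\be
L=\big\lfloor(W|E|+W^{8/3})^{-1/2}\big\rfloor
\ee
and the variables
\begin{align*}
f_n&=(-1)^n(a_n-c_n)/\sqrt2,& U_n&=(-1)^n\sqrt2\,b_n/W,\\
p_n&=(-1)^n(a_n+c_n)/\sqrt2,& V_n&=Lp_n .
\end{align*}
With the detuning $\delta_n=L(\lambda-e_n)$, Eq.~\eqref{model} is exactly
\begin{align}
&f_n=v_nV_n/\delta_n,\nonumber\\
&U_{n+1}-U_n=V_nZ_n,&&Z_n=v_n^2/\delta_n-(\lambda-e_n)/L,\nonumber\\
&V_n-V_{n-1}=U_nY_n,&&Y_n=LW^2(\lambda-\omega_n)/2.\label{rec}
\end{align}
We let $W\to0$ along a sequence for which
\be
\lambda\to\lambda_0,\quad L^2W^2\lambda/2\to\mu,\quad\sigma^2L^3W^4/4\to\kappa,\label{limit}
\ee
with $\varrho(\lambda_0)>0$. Since $2|\mu|+(4\kappa/\sigma^2)^{2/3}=1$, the parameters $\mu$ and $\kappa$ never both vanish. Any sequence with $\lambda$ in a compact part of the flat band has such a subsequence. At the \emph{centre}, $|E|\ll W^{5/3}$, we have $L\simeq W^{-4/3}$, $\mu=0$ and $\kappa=\sigma^2/4$. On the \emph{flanks}, $W^{5/3}\ll|E|\ll W$, we have $\kappa=0$ and $|\mu|=1/2$.

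For a normalized mode $\psi$ let $I_n=a_n^2+b_n^2+c_n^2$ and
\[
\mathcal I_q=\sum_n(|a_n|^{2q}+|b_n|^{2q}+|c_n|^{2q}).
\]
Then $P=1/\mathcal I_2$, $m_2$ is the variance of position, and $\zeta=P^2/m_2$ is the compactness index. Averages at energy $E$ are defined by
\be
\rho(E)\langle F\rangle=\EE\sum_\nu\delta(E-E_\nu)\,I_{\nu,0}\,F(\psi_\nu),\label{avg}
\ee
where $\EE$ is the disorder average and $\rho$ is the density of states per cell. This counts every mode once and places the origin in cell $n$ with probability $I_n$. Equation~\eqref{root} below fixes its value at every $E$.

To describe the limit, let $(x_i,\delta_i,v_i)$ be Poisson points with intensity $dx\,d\delta\,h(\lambda_0,v)dv$. Let $Z(x)$ have jumps $v_i^2/\delta_i$ at $x_i$, summed symmetrically in $\delta$, and drift
\[
D={\rm p.v.}\iint\frac{v^2h(e,v)}{\lambda_0-e}\,de\,dv-\lambda_0 .
\]
Let $Y(x)$ be an independent Brownian motion with drift $\mu$ and variance $\kappa$ per unit length. The continuum form of Eq.~\eqref{rec} is
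\be
dU=V\,dZ,\quad dV=U\,dY,\quad f_i=v_iV(x_i)/\delta_i.\label{sde}
\ee
On $x<0$ take the solution that decays at $-\infty$, with $V(0)=1$. On $x>0$ take an independent copy, reflected by $(x,U)\to(-x,-U)$. At $x_0=0$ add the peak $f_0=[U(0^+)-U(0^-)]/v_0$, where $v_0$ is independent with density $h(\lambda_0,v)/\varrho(\lambda_0)$. Finally normalize so that $\sum_if_i^2=1$. We call this the \emph{limit mode}, and write $\sE$ for its average.

\textbf{Theorem 1.} In the limit~\eqref{limit}, $W\rho(E)\to\varrho(\lambda_0)$. Up to an overall sign, the profiles $U_{\lfloor Lx\rfloor}$, $V_{\lfloor Lx\rfloor}$ and the peaks $(n/L,f_n)$ converge in distribution, on bounded intervals, to those of the limit mode. Jointly with this, the measure with mass $I_n$ at $n/L$ converges to the measure with mass $f_i^2$ at $x_i$, and
\begin{align}
P&\to2\Big/\sum_if_i^4,\label{r1}\\
m_2/L^2&\to\sum_if_i^2x_i^2-\Big(\sum_if_i^2x_i\Big)^2,\label{r2}\\
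\sum_n(|a_n|^{2q}+|c_n|^{2q})&\to2^{1-q}\sum_i|f_i|^{2q},\label{r3}\\
\frac1{LW^{2q}}\sum_n|b_n|^{2q}&\to2^{-q}\int|U|^{2q}dx,\label{r4}
\end{align}
for $q>1/2$ in Eq.~\eqref{r3} and $q>0$ in Eq.~\eqref{r4}. These four limits are almost surely positive and finite, and all their moments converge.

Thus $P$ stays finite, while at the centre $m_2\sim W^{-8/3}$ and typically $\zeta\sim W^{8/3}$. The two sublattice sums compete in $\mathcal I_q$. If $L=W^{-\gamma+o(1)}$, then $\mathcal I_q=L^{-\tau(q)+o(1)}$ both in probability and in the mean, with
\be
\tau(q)=\min(0,\,2q/\gamma-1),\qquad q>0.\label{tau}
\ee
The spectrum freezes at $q=\gamma/2$. This is $2/3$ at the centre and $1/2$ at fixed $\lambda\ne0$.

For $\lambda_0=0$ the limit mode is explicit. Take Poisson points $(t_i,f_i,v_i)$, $i\ge1$, with $0<t_i<1$ and intensity
\be
d\mathsf m=dt\,\frac{df}{f^2}\,|v|\,h(0,v)\,dv.\label{int}
\ee
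The symmetric sum $\Xi(t)=\sum_{t_i\le t}v_if_i$ is a Cauchy process:
\[
\EE e^{ik\Xi(t)}=e^{-\Lambda|k|t},\qquad\Lambda=\pi\int v^2h(0,v)\,dv .
\]
Independently, choose $t_0$ uniformly in $[0,1]$ and $v_0$ as above. Close the path with one more peak, $f_0=-\Xi(1)/v_0$, and put
\[
U(t)=\Xi(t)-\Xi(1)\mathbf 1_{t\ge t_0},\qquad A(t)=\int_0^tU^2dt'.
\]
Let $\beta$ be the diffusion with generator $(2|y|)^{-1}\partial_y^2$. Then $\frac23|\beta|^{3/2}$ is a Bessel process of dimension $4/3$.

\textbf{Theorem 2.} Up to normalization, the limit mode is the following path, read in the coordinate $x=\int_{t_0}^tdt'/|V(t')|$.

(a) At the centre, weight the closed path by
\be
\mathcal N A(1)^{-2/3},\qquad\mathcal N=\frac{3^{1/3}\,\Gamma(2/3)}{\Gamma(1/3)^2}\,\Lambda^{4/3}.\label{weight}
\ee
Given the path, $V(t)=\beta(\kappa A(t))$, with $\beta$ a bridge from $0$ to $0$ of duration $\kappa A(1)$.

(b) On the flanks, give $t_0$ the density $(2/\pi)/[t_0^2+(1-t_0)^2]$ and, given $t_0$, condition on $\int_0^1U\,dt=0$. Then $V|V|=2\mu\int_0^tU\,dt'$.

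The distribution of $P$ at the centre is therefore that of $2(\sum f_i^2)^2/\sum f_i^4$ under the weight~\eqref{weight}. By Eq.~\eqref{int}, the intensity of the $k$th largest peak decays as $k^{-2}$. For the box, $P$ is not self-averaging: its limit exceeds $2$ almost surely, but approaches $2$ as $v_0\to0$.

Two averages at the centre can be evaluated further. The dispersive fraction is
\be
\Big\langle\sum_nb_n^2\Big\rangle\simeq\frac{1}{\pi\varrho(0)}\Big(\frac{9\Lambda}{\sigma^2}\Big)^{1/3}\frac{\Gamma(2/3)^2}{\Gamma(1/3)^2}\,W^{2/3}.\label{frac}
\ee
For the box $\varrho(0)=2$, $\Lambda=\pi/6$ and $\sigma^2=1/12$, which gives $0.156\,W^{2/3}$. The mean inverse participation number is
\be
\Big\langle\frac1P\Big\rangle\to\frac{3^{1/3}\Lambda^{4/3}}{2\pi\Gamma(1/3)^2}\int_0^\infty\!\frac{d\alpha}{\alpha^{1/3}}\int_{-\infty}^\infty\! dk\,Q(k)\phi_\alpha(k)^2,\label{ipr}
\ee
where $\phi_\alpha$ is the bounded solution of
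\be
-\alpha\phi_\alpha''+\Psi(k)\phi_\alpha=1\label{ode}
\ee
and, with $z=kv$,
\begin{align*}
\Psi(k)&=\int dv\,|v|h(0,v)\big[2\sqrt\pi\,e^{-z^2/4}+\pi z\,{\rm erf}(z/2)\big],\\
Q(k)&=\frac{\sqrt\pi}{4\varrho(0)}\int dv\,|v|h(0,v)\,(2-z^2)\,e^{-z^2/4}.
\end{align*}

\section{Weak disorder limit}
\label{sec-limit}

We now prove Theorem 1 and Eq.~\eqref{tau}. All bounds are uniform along the sequence~\eqref{limit} once $W$ is small.

\subsection{Transfer matrices}

The vector $X_n=(U_n,V_{n-1})$ evolves by independent matrices
\[
X_{n+1}=\begin{pmatrix}1&Z_n\\0&1\end{pmatrix}\begin{pmatrix}1&0\\Y_n&1\end{pmatrix}X_n .
\]
Fix a cutoff $\delta_*$. By Eq.~\eqref{lip}, the points $(n/L,\delta_n,v_n)$ with $|\delta_n|\le\delta_*$ converge to the Poisson points. The other cells satisfy
\begin{align}
L\,\EE[Z_n;|\delta_n|>\delta_*]&\to D,\nonumber\\
L\,\EE[Z_n^2;|\delta_n|>\delta_*]&\le C/\delta_*+C/L.\label{trunc}
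\end{align}
The partial sums of $Z_n$ therefore converge to $Z$, jointly with the points. Those of $Y_n$ converge to $Y$ by Donsker's theorem.

If the increments $Y_n$ and $Z_n$ are placed at alternating positions, Eq.~\eqref{rec} is exactly Eq.~\eqref{sde} driven by these sums. Solutions of such linear equations converge jointly with their drivers, in the Skorokhod sense, provided that the drivers with large jumps removed have bounded variance and drift on bounded intervals~\cite{kp}. Equation~\eqref{trunc} supplies this condition. Since $V$ is continuous in the limit, the peaks $f_n=v_nV_n/\delta_n$ converge too.

For $r>1$ the sum of $|f_n|^r$ over a bounded interval also converges. Indeed, the cells with $|\delta_n|>\delta_*$ contribute at most $\max|V_n|^r$ times a variable of mean $O(\delta_*^{1-r})$. The sum of $|p_n|^r$ is $O(L^{1-r})$ in probability.

Next we bound the growth. Let $|s|\le1/2$. A triangular factor with off-diagonal entry $z$ multiplies $\|X\|^s$ by at most $(1+|z|)^{1/2}$. For $|z|\le1/2$ the multiplier is a function of $z$ with bounded first and second derivatives. Use Taylor's formula for $Y_n$, and for $Z_n$ when $|\delta_n|$ exceeds a large fixed $\delta_*$. The remaining values of $\delta_n$ have density at most $C/L$, and $|\delta|^{-1/2}$ is integrable. Each cell thus multiplies the conditional mean of $\|X\|^s$ by at most $1+C/L$. For unit $X_0$, this and the maximal inequality for supermartingales give
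\be
\EE\|X_{kL}\|^{s}\le e^{Ck},\quad\PP\Big(\max_{0\le n\le kL}\|X_n\|>y\Big)\le\frac{e^{Ck}}{\sqrt y}.\label{up}
\ee

For a lower bound we use Furstenberg's theory~\cite{bl}. Suppose that independent, identically distributed matrices in $SL(2,\mathbb R)$ have finite $\EE\ln\|\cdot\|$, and generate a noncompact group that preserves no finite set of directions. Then the stationary distribution of directions is unique and has no atoms. Moreover, $k^{-1}\EE\ln\|X_k\|$ tends to a positive constant, uniformly in the unit vector $X_0$.

On the lattice the hypotheses hold for every $W$ and $E$, since the group contains nontrivial upper and lower triangular matrices with unit diagonal. For Eq.~\eqref{sde} on a unit interval, insert one extra Poisson point at a uniformly chosen $x$, with $(\delta,v)$ drawn from a density equivalent to their intensity. The new law is absolutely continuous with respect to the old. The closed group generated by its support therefore contains
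\[
\mathcal T(x)^{-1}\begin{pmatrix}1&z\\0&1\end{pmatrix}\mathcal T(x)\quad\text{for all }z,
\]
where $\mathcal T(x)$ is the transfer matrix of $[0,x]$. This subgroup is unbounded, and its only finite orbit is the direction $\mathcal T(x)^{-1}(1,0)^{\rm T}$. If a finite invariant set existed, this direction would be the same for almost all $x$. Some nonzero solution would then have $V\equiv0$, hence constant $U$, contradicting $dV=U\,dY$.

We can thus choose $k_0$ such that $\EE\ln\|X(k_0)\|\ge2$ for all unit initial vectors in the limit. By convergence, Eq.~\eqref{up} and compactness of the circle, $\EE\ln\|X_{k_0L}\|\ge1$ for all unit $X_0$ when $W$ is small. Apply $e^{-sy}\le1-sy+s^2y^2e^{s|y|}$ with $y=\ln\|X_{k_0L}\|$, and iterate. This standard argument~\cite{ckm} gives, for some small $s>0$,
\be
\EE\|X_{kL}\|^{-s}\le Ce^{-ck}.\label{down}
\ee

We need two more facts about a block of $L$ cells. First, for some $\vartheta>0$ and all unit $X_0$,
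\be
\PP\Big(\max_{0\le n<L}|f_n|\ge\vartheta\Big)\ge\tfrac12 .\label{peak}
\ee
This follows from convergence and compactness, because in the limit the points $x_i$ are dense and $V\not\equiv0$. Second, for $r>1$,
\be
\PP\Big(\sum_{0\le n<L}|v_n/\delta_n|^r>y\Big)\le Cy^{-1/r}.\label{theta}
\ee
To see this, exclude the event that some $|\delta_n|<y^{-1/r}$, and apply Markov's inequality to the other terms.

\subsection{The decaying solution}

By Oseledets' theorem, almost surely there is a unique solution, up to a factor, whose $X_n$ decays exponentially at $-\infty$. The $f_n$ decay as well, since $1/|\delta_n|$ grows at most polynomially by the Borel--Cantelli lemma. The direction of $X_n$ depends only on the cells to the left of $n$, and has the stationary distribution. The estimates above therefore apply conditionally on those cells.

Let $M=\sup_{n<0}\max(|f_n|,|p_n|)$. Let $B_l$, $l\ge1$, be the block $-lL\le n<-(l-1)L$. Maxima of $\|X_n\|$ over a block will include its right endpoint.

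\textbf{Lemma.} For each $r>1$ there is a random $K\ge1$, with $\PP(K>y)\le Ce^{-cy}$, such that for all $l\ge K$
\be
\sum_{B_l}(|f_n|^r+|p_n|^r)+\max_{B_l}\|X_n\|^r\le e^{-cl}M^r,\label{tail}
\ee
and
\be
\sum_{n<0}(|f_n|^r+|p_n|^r)\le KM^r,\quad\max_{n\le0}|U_n|\le KM.\label{core}
\ee

\emph{Proof.} Put $R_l=\|X_{-lL}\|$. Each of the following holds outside an event of probability $Ce^{-cl}$. By Eq.~\eqref{peak}, applied block by block, $M\ge\vartheta R_i$ for some $i\le l/2$. By Eq.~\eqref{down}, $R_l\le e^{-c_1l}R_i$ for all $i\le l/2$, if $c_1>0$ is small. By Eqs.~\eqref{up} and~\eqref{theta}, the left side of Eq.~\eqref{tail} is at most $e^{c_1l/2}R_l^r$. Together these give Eq.~\eqref{tail} for large $l$, and the failure probabilities can be summed over $l$.

Now fix $k$. Outside probability $Ce^{-ck}$, Eq.~\eqref{tail} holds for all $l\ge k$. Then $R_k\le M$, and $M$ is attained in the first $k$ blocks. Equations~\eqref{up} and~\eqref{theta} give $M\le e^{Ck}R_k$ outside a similar event. So $M\le m<2M$ for one of $O(k)$ levels $m=2^iR_k$.

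Fix a level, start at $n=-kL$, and stop as soon as $|f_n|$ or $|p_n|$ exceeds $m$. The amplitude $p_n$ is independent of $(e_n,v_n)$. Condition on the past and on $\eta=|p_n|/m\le1$. We have $f_n=\theta p_n$ with $\theta=v_n/(\lambda-e_n)$, and
\[
c\eta\le\PP(|\theta|>1/\eta)\le C\eta ,
\]
where the lower bound uses $\varrho(\lambda_0)>0$.

Let $\Delta_n$ denote any one of $(|f_n|^r+|p_n|^r)/m^r$ and $\pm(U_{n+1}-U_n)/m$. On the event $|f_n|\le m$ it is bounded, and its first and second moments on this event are $O(\eta)$. This follows from the tail of $\theta$, except for the first moment of the increment of $U$, which needs a cancellation. By Eq.~\eqref{lip},
\begin{multline*}
\big|\EE[v_n\theta;|\theta|\le1/\eta]\big|\\
\le C\int_0^C\frac{du}{u}\int dv\,|h(\lambda-u,v)-h(\lambda+u,v)|\le C .
\end{multline*}
Hence, for a small fixed $s>0$,
\[
\EE[e^{s\Delta_n};|f_n|\le m]\le1-c\eta+Cs\eta\le1 .
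\]
So $\exp(s\sum\Delta_n)$, set to zero on stopping, is a supermartingale. The probability that $\sum\Delta_n$ exceeds $k$ before stopping is at most $e^{-sk}$.

The level with $M\le m<2M$ never stops. Summing over the levels and using Eq.~\eqref{tail} for $n<-kL$, we get Eq.~\eqref{core} with $K\le Ck$, outside probability $Cke^{-ck}$. $\square$

Any limit point of the stationary distribution of directions is stationary for Eq.~\eqref{sde}. By uniqueness, the decaying solution converges on bounded intervals to that of Eq.~\eqref{sde}. The limiting direction has no atoms, so we may normalize by $V_0=1$. Then $M$ is bounded in probability, being attained within $K$ blocks. Equation~\eqref{tail} extends the convergence of all the sums in Theorem 1 to the half-line.

\subsection{Joining the halves}

Let $j$ be one of the three sites of cell $0$. Joining the left and right decaying solutions gives, almost surely, a unique normalized vector $\psi^j$, up to sign, that satisfies Eq.~\eqref{model} at all other sites. It is a mode precisely when the potential at $j$ takes one value $W\omega^j$. Neither $\psi^j$ nor $\omega^j$ depends on the actual potential there.

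Let $\nu_\epsilon$ be the spectral measure at site $j$ when its potential is $\epsilon$. Simon and Wolff~\cite{sw} proved that $\int d\epsilon\,\nu_\epsilon(dE)=dE$. They also proved that $\nu_\epsilon$ is pure point for almost all $\epsilon$ if $\int\nu_0(dE')/(E'-E)^2<\infty$ for almost all $E$. This condition holds here, since $\psi^j$ is square summable and $\omega^j\ne0$ almost surely. For almost all $\epsilon$, each atom of $\nu_\epsilon$ is then a simple eigenvalue with mode $\psi^j$ and $\epsilon=W\omega^j$. Averaging over $\epsilon$ turns Eq.~\eqref{avg} into
\be
W\rho(E)\langle F\rangle=\sum_j\EE\big[g(\omega^j)F(\psi^j)\big].\label{root}
\ee

For $j=b$, normalize by $U_0=1$. Then $\omega^b=\lambda-2(V_0-V_{-1})/(LW^2)$. The difference $V_0-V_{-1}$ converges to a sum of two independent variables without atoms, while $LW^2\le W^{2/3}$. So $g(\omega^b)\to0$ in probability, and this term is negligible for bounded $F$.

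For $j=a$, normalize by $V_0=1$. The jump $J=U_1-U_0$ converges to an almost surely nonzero limit. Put $v=\lambda-\epsilon_{c,0}/W$. Equation~\eqref{model} gives $c_0=-J/(\sqrt2v)$ and $a_0=\sqrt2/L-c_0$, so that
\[
f_0=J/v+o(1),\qquad\omega^a=\lambda+v+o(1).
\]
The variable $v$ has density $g(\lambda-v)$ and receives the weight $g(\omega^a)$. As $g$ has at most countably many discontinuities, the product tends to $h(\lambda_0,v)/2$. The site $j=c$ contributes the same amount.

This identifies the limit mode and gives $W\rho\to\varrho(\lambda_0)$. In this normalization $\sum b_n^2=O(LW^2)$ and $\sum|p_n|^r=O(L^{1-r})$ both vanish in probability. Equations~\eqref{r1}--\eqref{r4} follow in distribution.

For the moments, Eq.~\eqref{root} gives $\langle F\rangle\le C\sum_j\EE F(\psi^j)$ for $F\ge0$. Let $K$ be the sum of the constants in the Lemma for the two halves and the exponents needed. On each half of the normalized vector $\psi^j$ we have $M\le1$. The left sides of Eqs.~\eqref{r2}, \eqref{r3} and~\eqref{r4} are therefore at most $CK^2$, $CK$ and $CK^{2q+1}$.

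The Lemma with $r=2$, together with $LW^2\le1$, also gives $1\le CK^3\max|\psi|^2$. Hence $P\le1/\max|\psi|^4\le CK^6$. All moments of $K$ are uniformly bounded, which completes the proof of Theorem 1.

Equation~\eqref{tau} for $q>1/2$ follows from Eqs.~\eqref{r3} and~\eqref{r4}. For $q\le1/2$, H\"older's inequality and the Lemma bound the sum over the ``a'' and ``c'' sites by $CKL^{1-2q/r}$, for any $r>1$. Since $\gamma\ge1$, letting $r\to1$ shows that it cannot exceed the exponent of the ``b'' sites.

\section{Exact solution}
\label{sec-centre}

Here $\lambda_0=0$, so $D=0$ by symmetry. Case (a) has $\mu=0$ and case (b) has $\kappa=0$.

\subsection{A new coordinate}

Start Eq.~\eqref{sde} at $x=0$ from any nonzero vector, and put
\[
t=\int_0^x|V|\,dx',\qquad s=\kappa\int_0^xU^2dx'.
\]
The zeros of $V$ have measure zero, since $U\ne0$ there. In case (a) this follows from the occupation time formula, and in case (b) from $V'=\mu U$. Hence $x=\int dt/|V|$.

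The coordinate $t$ runs to infinity, and so does $s$ in case (a). Indeed, $\|X\|$ grows exponentially. By compactness, each unit interval adds a fixed fraction of $\|X\|$ to $t$, and of $\|X\|^2$ to $s$, with conditional probability at least $1/2$.

At a given $x$, the substitution $f=vV/\delta$ gives $dx\,d\delta=dt\,|v|\,df/f^2$. The points $(t_i,f_i,v_i)$ thus have the \emph{deterministic} compensator~\eqref{int}, and form a Poisson process. In case (a), $V$ is a Brownian motion $\mathcal B(s)$ independent of these points. Both claims follow as in Knight's theorem~\cite{knight}. For bounded test functions $\varphi(s)$ and $\chi(t,f,v)$ of compact support, with $\chi=0$ near $f=0$,
\[
\exp\Big[i\!\int\!\varphi\,dV+\tfrac12\!\int\!\varphi^2ds+i\sum_i\chi_i-\!\int\!(e^{i\chi}-1)\,d\mathsf m\Big]
\]
is a bounded martingale in $x$. Its mean at $x=\infty$ is $1$, which determines the joint law. In case (b) take $\varphi=0$.

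It follows that $U$ is a Cauchy process in $t$. In case (a), $\int|\mathcal B|\,ds=\kappa A(t)$, and $\mathcal B$ run in this clock is the diffusion $\beta$. So $V=\beta(\kappa A(t))$, with $\beta$ independent of the points. In case (b), $d(V|V|)=2\mu U\,dt$.

This description still makes sense when the path starts from $U=V=0$ at $t=0$. We call the result, with $U=\Xi$ and $0<t<\infty$, the \emph{free path}. Its law is invariant when $t$, $U$, $V$ and the $f_i$ are multiplied by a common positive factor. We need the constant
\[
\ell=\EE|V(1)|^{-1}.
\]
It plays the role of $\xi/L$, the quantity studied in Ref.~\onlinecite{luck}, and serves here only as a normalization.

In case (b), $\int_0^1\Xi\,dt$ is Cauchy with width $\Lambda/2$, so $\ell^2=2/(|\mu|\Lambda)$. In case (a), $\beta$ is symmetric with respect to $|y|dy$. Its transition density from $0$ in time $u$, with respect to this measure, is
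\be
G_u(y)=\frac{G_*}{u^{2/3}}\,e^{-2|y|^3/(9u)},\quad G_*=\frac{3\,(2/9)^{2/3}}{2\Gamma(2/3)},\label{G}
\ee
as follows from the Bessel density. Therefore
\[
\ell=\frac{\Gamma(1/3)}{\Gamma(2/3)}\Big(\frac2{9\kappa}\Big)^{1/3}\EE A(1)^{-1/3}.
\]

To find the last average, put $\Sigma(T)=\sum_{t_i\le T}f_i^2$ for the free path, and define
\be
\phi_\alpha(k)=\int_0^\infty dT\,\EE\,e^{ik\Xi(T)-\Sigma(T)-\alpha A(T)}.\label{phi}
\ee
Write $e^{-\alpha A}$ as the average of $\exp(i\sqrt{2\alpha}\int\Xi\,dB)$ over an auxiliary Brownian motion $B$, and integrate by parts. The Poisson average of the integrand is then $\exp[-\int_0^T\Psi(k+\sqrt{2\alpha}(B_T-B_t))dt]$, where
\[
\Psi(k)=\int dv\,|v|h(0,v)\int\frac{df}{f^2}\big(1-e^{-f^2}\cos kvf\big).
\]
Evaluating the inner integral gives the function in Sec.~\ref{sec-model}. The Feynman--Kac formula then yields Eq.~\eqref{ode}.

If $\Sigma$ is omitted, $\Psi$ becomes $\Lambda|k|$. For $\alpha=\Lambda=1$, the resulting $\phi$ is bounded and even, and solves $-\phi''+|k|\phi=1$. Multiply by ${\rm Ai}(k)$ and integrate over $k>0$. This gives $\phi(0)=1/(3|{\rm Ai}'(0)|)=3^{1/3}\Gamma(4/3)$. Scaling gives $\phi(0)=\Gamma(4/3)\EE A(1)^{-1/3}$. Restoring $\Lambda$,
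\be
\ell=\frac{\Gamma(1/3)}{\Gamma(2/3)}\Big(\frac{2}{3\kappa\Lambda^2}\Big)^{1/3}.\label{ell}
\ee

\subsection{Closing the path}

We first identify the decaying solution with a piece of the free path. The rescalings that bring $t=e^u$ to $t=1$ form a measure preserving flow with time $u$. Since $dx=dt/|V|$, the coordinate $x$ is the integral along this flow of the function $|V(1)|^{-1}$.

A flow reparametrized by the integral of a positive integrable function is defined for all times, and preserves the measure weighted by that function~\cite{totoki}. Under the weight $|V(1)|^{-1}/\ell$, the free path is therefore stationary in $x\in\mathbb R$, up to an overall factor.

The weight depends only on $t\le1$. By the Markov property, the path beyond $t=1$ solves Eq.~\eqref{sde} with noise independent of its past. By stationarity the same holds beyond any $x$. Since the stationary distribution of directions is unique, the weighted path on $0<t\le1$ is the decaying solution on $x\le0$.

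Now stop the unweighted free path at a time $T$ distributed with Lebesgue measure. For $F$ invariant under multiplication of the solution by a constant, scaling and sign symmetry give
\be
\int_0^\infty dT\,\EE[F\,\chi(V(T))]=\frac\ell2\,\sE^-F\int\chi(y)\,dy,\label{half}
\ee
where $\sE^-$ averages over the decaying solution. Let $\sE_y^-$ denote this average in the normalization $V(0)=y$, and let $w_T(y)|y|dy$ be the law of $V(T)$. Equation~\eqref{half} says that, for almost all $y$,
\be
\sE^-_y[\,\cdot\,]=\frac{2|y|}\ell\int_0^\infty dT\,w_T(y)\,\EE[\,\cdot\,|V(T)=y].\label{dis}
\ee

The limit mode consists of two independent halves with a common $y$. Their total duration $S=T+T'$ is proportional to $|y|$. Choose $\chi\ge0$ with $\int\chi(S)dS/S=1$. For a scale invariant $F$, averaged over $v_0$,
\[
\sE F=\int\frac{dy}{2|y|}\,(\sE^-_y\otimes\sE^-_y)[F\chi(S)].
\]
Insert Eq.~\eqref{dis} twice and put $T=St_0$, so that $dT\,dT'=S\,dS\,dt_0$. The $y$ integral scales as $S^{-2}$, and the $S$ integral then equals one. This leaves
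\begin{multline}
\sE F=\frac2{\ell^2}\int_0^1dt_0\int|y|dy\;w_{t_0}(y)\,w_{1-t_0}(y)\\
\times\EE[F\,|\,V(t_0)=V'(1-t_0)=y].\label{glue}
\end{multline}

Reverse the second half and append it to the first. Before conditioning, the two sets of Poisson points form one process on $[0,1]$, and $U$ is the closed path of Sec.~\ref{sec-model}.

In case (a), condition further on these points. The two densities become those in Eq.~\eqref{G}. By symmetry of $\beta$ and the Chapman--Kolmogorov equation, the $y$ integral joins the two pieces into a bridge from $0$ to $0$, with weight $G_{\kappa A(1)}(0)$. The total weight is
\be
2\ell^{-2}G_*\,[\kappa A(1)]^{-2/3},\label{w2}
\ee
which equals Eq.~\eqref{weight} by Eq.~\eqref{ell}.

In case (b), $y|y|/(2\mu)$ is the area under each half before reflection. Equation~\eqref{glue} conditions the two areas to be equal, which is the meaning of the condition $\int_0^1U\,dt=0$. They are independent Cauchy variables of widths $\Lambda t_0^2/2$ and $\Lambda(1-t_0)^2/2$. The $y$ integral is thus $2/(\pi|\mu|\Lambda[t_0^2+(1-t_0)^2])$. Multiplying by $2/\ell^2=|\mu|\Lambda$ gives the density of $t_0$. This proves Theorem 2.

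\subsection{Averages at the centre}

By Eq.~\eqref{r4}, $\langle\sum b_n^2\rangle\simeq\frac12LW^2\,\sE\int U^2dx$. For the closed path,
\[
\int U^2dx=\frac1\kappa\int_0^{\bar u}\frac{du}{|\beta(u)|},\qquad\bar u=\kappa A(1).
\]
The bridge average of the last integral, multiplied by $G_{\bar u}(0)$, is
\[
\int_0^{\bar u}du\int dy\,G_u(y)\,G_{\bar u-u}(y)=1,
\]
by Eq.~\eqref{G} and a beta integral. The weight~\eqref{w2} has cancelled. Including the normalization of the mode,
\be
\sE\int U^2dx=\frac{2}{\kappa\ell^2}\,\EE\frac1{f_0^2+\Sigma(1)}.\label{u2}
\ee

Insert $1=\sum_{i\ge1}f_i^2/\Sigma(1)$ into an average over $\Xi(1)$, and use Mecke's formula to replace the sum by an integral over one added Poisson point. This shows that the density of $\Xi(1)$ at $y$ is
\[
\int dv\,h(0,v)\,\EE\frac1{[y-\Xi(1)]^2/v^2+\Sigma(1)}.
\]
This expression is continuous in $y$, because $\Sigma(1)$ is stable of index $1/2$ and $\EE\,\Sigma(1)^{-1}<\infty$. At $y=0$ it equals $1/(\pi\Lambda)$. The last average in Eq.~\eqref{u2} is therefore $1/[\pi\Lambda\varrho(0)]$, and Eq.~\eqref{frac} follows from Eq.~\eqref{ell}.

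For the participation number, the choice of origin gives $\langle\sum I_n^2\rangle=\langle I_0\rangle$. Hence $\langle1/P\rangle\to\frac12\sE f_0^2$. For the unnormalized path we use
\[
\frac{f_0^2}{2\sum_if_i^2}=\int_0^\infty\frac{dS}S\,(Sf_0)^2e^{-\sum_i(Sf_i)^2}
\]
and rescale it to duration $S$. The result factorizes over two free paths of durations $T$ and $T'$:
\[
\tfrac12\sE f_0^2=\mathcal N\!\int\! dT\,dT'\,\EE\big[(A+A')^{-2/3}f_0^2\,e^{-f_0^2-\Sigma-\Sigma'}\big],
\]
where now $f_0=-(\Xi+\Xi')/v_0$. Write
\[
(A+A')^{-2/3}=\frac1{\Gamma(2/3)}\int_0^\infty\frac{d\alpha}{\alpha^{1/3}}\,e^{-\alpha(A+A')}.
\]
The average of $f_0^2e^{-f_0^2}$ over $v_0$ is $\int Q(k)e^{ik(\Xi+\Xi')}dk/2\pi$, with $Q$ integrable. Each free path then gives a factor~\eqref{phi}, which proves Eq.~\eqref{ipr}.

\section{Dynamics}
\label{sec-dyn}

Theorem 1 also determines the linear spreading of a compact flat band state placed in cell $0$. The spectrum is pure point and simple, so the intensity averaged over infinite time is $\bar I_n=\sum_\nu f_{\nu,0}^2I_{\nu,n}$. For any bounded continuous $\chi$,
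\be
\EE\sum_n\chi(Wn)\bar I_n\to\int d\lambda\,\varrho(\lambda)\,\sE_\lambda\sum_if_i^2\,\chi\Big(\frac{x_i}{\sqrt{|\lambda|}}\Big),\label{dyn}
\ee
where $\sE_\lambda$ refers to the limit mode at fixed $\lambda\ne0$.

Indeed, by Eq.~\eqref{avg} the left side is the integral over $\lambda$ of $W\rho\,\langle(f_0^2/I_0)\sum_n\chi(Wn)I_n\rangle$. Inside the flat band this converges pointwise, since $f_0^2/I_0\to1$ and $WL\to|\lambda|^{-1/2}$. For $\chi\ge0$, Fatou's lemma shows that the lower limit is at least the right side of Eq.~\eqref{dyn}. Both sides equal one for $\chi=1$, so applying the same bound to $\sup\chi-\chi$ gives convergence.

A fraction $\int\varrho\,\sE_\lambda f_0^2\,d\lambda$, strictly between $0$ and $1$, therefore stays at the origin. The rest travels a distance of order $1/W$, much less than the localization length at $E=0$.

The limiting profile has a heavy tail, although every mode is exponentially localized. A diagonal sequence in Theorem 1 shows that, as $\lambda\to0$ from either side, the limit mode tends to that of Theorem 2(b). The latter has positive mean weight at $|x|>1$. Since $\varrho(0)>0$, the energies $|\lambda|<y^{-2}$ alone carry a weight of at least $c/y^2$ beyond the distance $y/W$, for large $y$. In particular, the limiting profile has infinite second moment. This is in line with the broad spreading statistics reported in Ref.~\onlinecite{leykam2013}.

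\section{Discussion \& conclusions}
\label{sec-final}

The critical modes of the diamond ladder have three levels of intensity. A few peaks carry weight of order one. The other ``a'' and ``c'' sites typically carry $L^{-2}$, and the ``b'' sites carry $W^2$. At fixed $E/W\ne0$ the last two levels are comparable. They separate towards the band centre, which moves the freezing point from $q=1/2$ to $q=2/3$. The ``b'' profile jumps by an amount proportional to $v_if_i$ at each peak, which accounts for the plateaus seen between the peaks in Ref.~\onlinecite{leykam2013}.

Several questions remain. At $E\sim W^{5/3}$ and $E\sim W$ the limit is given by Theorem 1, but we have not reduced it to a closed path. We have no rate of convergence, and have not treated the edges of the flat band or nonlinearity. We have also not evaluated the limit of $\langle P\rangle$ numerically. Sampling the path of Theorem 2 would allow a direct comparison with the value $P\approx7$.

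To summarize, we have proved that the flat band modes of the weakly disordered diamond ladder converge to a sparse random limit, and have found this limit exactly at the band centre and on its flanks. The solution extends the theory of the localization length to the entire mode, including its participation number, spatial extent, dispersive content and multifractal spectrum.

\end{document}
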